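\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Polynomial time approximation on $S^3$ with exponent $11/6$}
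\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polynomial time algorithm which, for most odd $N$ and most
$\xi\in S^3$, writes $N$ as a sum of four squares in a direction within
$N^{-2/11+o(1)}$ of $\xi$. Under a uniform Hardy--Littlewood conjecture, it
produces golden gate circuits of $\frac{11}{6}$ times the optimal length, in
place of the previous $\frac73$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For odd $N\in\NN$, consider the solutions $x\in\ZZ^4$ of
$$
x_1^2+x_2^2+x_3^2+x_4^2=N.
$$
Each gives a point $\tilde x=x/\|x\|$ on the unit sphere $S^3$. Motivated by
the design of quantum gates, Sarnak \cite{sarnak} asked two questions about
these points. How close do they come to a given $\xi\in S^3$? And can a close
one be found quickly?

The first question is the better understood. For any $\delta>0$, almost every
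cap of radius $N^{-\frac13+\delta}$ contains such a point, and so does every
cap of radius $N^{-\frac16+\delta}$ (see \cite{PS, S, sarnak}). Browning,
Kumaraswamy and Steiner \cite{BKS} deduced from a twisted Linnik conjecture
that every cap of radius $N^{-\frac14+\delta}$ contains one. This is best
possible, because of the ``big holes'' around rational directions. If we write
the radius as $N^{-\frac{1}{3K}+\delta}$, the three statements correspond to
the exponents $K=1$, $2$ and $\frac43$. None of the proofs produces the point.

This paper concerns the second question. Parzanchevski and Sarnak \cite{PS}
showed that the task of finding a solution in a given cap is NP-complete under
a randomised reduction. Thus the issue is how small a cap can be reached in
time polynomial in $\log N$. When $\xi_3=\xi_4=0$, the algorithm of Ross and
Selinger \cite{RS} is heuristically optimal. When $N$ is a power of a fixed
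prime, Euler angles reduce a general $\xi$ to three targets of this shape,
giving $K=3$ for typical $\xi$. The removal of this factor $3$ is singled out
in \cite{PS} as a basic open problem. Carvalho Pinto and Petit \cite{CPP}
lowered it to $\frac73$ in the parallel setting of Ramanujan graphs. Their
method was carried over to quantum gates by Stier \cite{stier} and by
Kliuchnikov, Lauter, Minko, Paetznick and Petit \cite{KLMPP}. It reaches caps
of radius $N^{-\frac17+\delta}$, and its analysis rests on unproved hypotheses
about the values of quadratic polynomials. Optimal approximations can also be
found \cite{MSA}, but in a time that grows like a power of $N$.

We shall obtain the exponent $K=\frac{11}{6}$ by a method that makes no use of
Euler angles. Our first result is unconditional. Let $\mu$ be the invariant
probability measure on $S^3$.

\begin{theorem}\label{t:most}
For any $\eta>0$ there is a constant $C$, and a probabilistic algorithm with
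expected running time polynomial in $\log N$, such that the following holds
for all odd $N$ outside a set of upper density at most $\eta$. Given $N$, and
given $\xi\in S^3$ outside a set of measure $O(1/\log N)$, the algorithm
returns $x\in\ZZ^4$ with
$$
\|x\|^2=N \quad\text{and}\quad
\|\tilde x-\xi\|\leq N^{-\frac{2}{11}}(\log N)^C .
$$
\end{theorem}

For quantum gates one must take $N$ to be a prime power, and there is then no
averaging over $N$. In its place we appeal to a uniform lower bound form of
Conjecture~F of Hardy and Littlewood \cite{HL}.

\begin{conjecture}[Uniform Hardy--Littlewood]\label{c:HL}
The following holds for all sufficiently large $J\in\NN$. Let $P\in\ZZ[y]$ be
an irreducible quadratic polynomial with no fixed prime divisor, such that
$0<P(y)\leq J^9$ for $y=1,\dots,J$. Then $P(y)$ is prime for at least
$J/(\log J)^3$ of these $y$.
\end{conjecture}

The singular series of such a polynomial is $\gg 1/\log J$, so the usual
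heuristic predicts $\gg J/(\log J)^2$ prime values.

We view $S^3$ as the group of unit quaternions, which is isomorphic to
$\mathrm{SU}(2)$. For a prime $p\equiv1\bmod 4$, let $S_p$ be the set of the
$p+1$ vectors $s\in\ZZ^4$ with $\|s\|^2=p$ and with $s_1$ odd and positive.
The elements $\tilde s$ are the golden gates attached to $p$. For $p=5$ they
are the six $V$-gates considered in \cite{BKS}. A word $w$ in $S_p$ is said to
\emph{$\ve$-approximate} $\xi$ if $\|\pm\tilde w-\xi\|<\ve$ for some choice of
sign. A comparison of volumes shows that most $\xi$ need length at least
$(3-o(1))\log_p(1/\ve)$.

\begin{theorem}\label{t:gates}
Assume Conjecture \ref{c:HL}. Fix a prime $p\equiv1\bmod 4$ and $A\geq1$, and
let $\ve>0$ be sufficiently small. In expected time polynomial in
$\log(1/\ve)$, one can $\ve$-approximate
\begin{enumerate}
\item every $\xi\in S^3$ outside a set of measure $(\log(1/\ve))^{-A}$ by a
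word in $S_p$ of length at most
$$
\tfrac{11}{2}\log_p(1/\ve)+O_{p,A}(\log\log(1/\ve));
$$
\item every $\xi\in S^3$ by a word in $S_p$ of length at most
$$
\tfrac{17}{2}\log_p(1/\ve)+O_{p}(\log\log(1/\ve)).
$$
\end{enumerate}
\end{theorem}

The first bound is to be compared with the length $(7+o(1))\log_p(1/\ve)$
given by the method of \cite{CPP, KLMPP, stier}. No factoring oracle is used.
The conjecture enters only into the running time, since any word that the
algorithm returns has the stated length and accuracy.

The proofs begin with a step that is free of any norm condition. Lattice
reduction finds an integral quaternion $c$, of norm
$M=\|c\|^2\approx\ve^{-3/2}$, whose direction is within $\ve$ of $\xi$. We
then want $x$ of norm $N$ in nearly the same direction. Fixing the inner
product $t$ of $x$ and $c$ leaves us with a ternary quadratic form of level
$M$. Its genus has about $M$ classes, and no fast way is known to represent
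integers of the relevant size by a general one of them. A second lattice
reduction finds a quaternion $g$, of norm $f\approx\sqrt M$, that links our
form to the special form $m^2+M(a^2+b^2)$. This leads to the equation
\begin{equation}\label{eq:intro}
NM=t^2+f^2\left(m^2+M(a^2+b^2)\right),
\end{equation}
which can be solved one variable at a time. We choose $t$ by a congruence
modulo $f^2$ and $m$ by a congruence modulo $M$. It then remains to write a
prime as $a^2+b^2$.

Two difficulties have to be met. To solve the congruences we want both $M$ and
$f$ to be prime, and we can only guarantee this for a set of targets of
measure about $(\log(1/\ve))^{-6}$. We steer a general target into this set by
a random word, using the spectral gap of the Hecke operators. Secondly, a
quadratic polynomial in $m$ has to take a prime value. This is the only use of
Conjecture \ref{c:HL}, and for Theorem \ref{t:most} we prove what is needed on
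average.

Ending with a sum of two squares is common to all of the polynomial time
algorithms cited above. The idea of passing to a special quaternion order by
means of a short element of prime norm comes from work of Kohel, Lauter, Petit
and Tignol \cite{KLPT} on isogeny graphs. What is new here is to convert the
archimedean constraint into a level $M$ at which that idea can be applied.
This works because conjugation preserves the distance to the identity.

\begin{remark}
Our results fall short of the optimal exponent $K=1$ for typical targets, and
they do not prove Sarnak's conjecture that the covering exponent of $S^3$ is
$\frac43$. In the decomposition $\frac{11}{2}=4+\frac32$, the first term is
forced by the big hole around $\tilde c$ and the second is the cost of the
congruence for $t$. We have not treated gate sets defined over number fields,
such as Clifford$+T$.
\end{remark}

\section{Preliminaries}

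\subsection{Notation}

We identify $\RR^4$ with the Hamilton quaternions, and $\ZZ^4$ with the ring
$$
\cO=\ZZ[\qi]\oplus\qj\ZZ[\qi].
$$
The \emph{norm} of $x$ is $\|x\|^2=x\bar x$. The ring $\cO/2\cO$ is
commutative. By Jacobi's theorem, $\cO$ has $8(\ell+1)$ elements of norm
$\ell$ for each odd prime $\ell$. We write $B_\rho(\xi)$ for the closed cap in
$S^3$ with centre $\xi$ and Euclidean radius $\rho$.

A prime $p\equiv1\bmod4$ is fixed throughout, and implied constants may depend
on it. For Theorem \ref{t:most} we take $p=5$. We may suppose that $1/\ve$ is
a large integer, and we put
\begin{equation}\label{eq:XY}
L=\lceil\log_2(1/\ve)\rceil,\qquad
X=\lfloor\ve^{-3/2}L^{-2}\rfloor,\qquad
Y=2^{15}X\ve^{-4}.
\end{equation}
In particular $p^2Y\leq\ve^{-11/2}$. The symbol $o(\cdot)$ refers to the limit
$\ve\to0$.

A computation is called \emph{fast} if its expected running time is polynomial
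in $L$. Only $O(L)$ binary digits of the target will ever be read. The
following standard operations are fast on inputs of $O(L)$ digits: testing
primality, taking square roots modulo an odd prime or its square, writing a
prime congruent to $1$ modulo $4$ as a sum of two squares, and finding a
shortest non-zero vector in a lattice of rank $4$ (see \cite{AKS, cohen,
kannan}).

\subsection{Words and Hecke operators}

Let $\ell\equiv1\bmod4$ be prime. Let $W_{\ell,h}$ be the set of reduced words
of length $h$ in $S_\ell$, meaning that no letter is followed by its
conjugate. We need two results of Lubotzky, Phillips and Sarnak.

First, by \cite[\S3]{LPS3}, every $x\equiv1\bmod 2\cO$ of norm $\ell^k$ is
uniquely of the form
\begin{equation}\label{eq:word}
x=\pm\ell^aw,\qquad w\in W_{\ell,k-2a}.
\end{equation}
The last letter of $w$ is the unique $s\in S_\ell$ with $w\bar s\in\ell\cO$.
Hence, for $\ell=p$ and $k\ll L$, recovering the word from $x$ is fast.

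Secondly, by \cite{LPS1, LPS2}, the operator
$$
T_{\ell,h}\psi(\xi)=\frac{1}{\#W_{\ell,h}}\sum_{\gamma\in W_{\ell,h}}
\psi(\xi\tilde\gamma)
$$
has norm at most $(h+1)\ell^{-h/2}$ on the even functions of mean zero in
$L^2(S^3)$. (This consequence of Deligne's theorem is stated there for
$L^2(S^2)$, which contains every irreducible representation of
$S^3/\{\pm1\}$.) For a measurable set $G=-G$ of positive measure, Chebyshev's
inequality therefore yields
\begin{equation}\label{eq:cheb}
\mu\left\{\xi: T_{\ell,h}1_G(\xi)<\tfrac12\mu(G)\right\}
\leq\frac{4(h+1)^2}{\ell^{h}\mu(G)}.
\end{equation}

\subsection{Overview}

Given a prime $M\equiv1\bmod4$, let $z=z_M$ be the Gaussian integer of norm
$M$ with $\operatorname{Re}z>\operatorname{Im}z>0$. To each $c\in\cO$ of norm
$M$ we attach the lattice
$$
\Lambda(c)=\{g\in\cO: cg\in\cO z\}.
$$
Let $\cF$ be the set of primes $f$ such that
\begin{equation}\label{eq:F}
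\tfrac14\sqrt X<f\leq\tfrac12\sqrt X,\qquad f\equiv3\bmod 4,\qquad
\leg pf=-1.
\end{equation}
We call $c\in\cO$ \emph{good} if it satisfies three conditions:
\begin{itemize}
\item $c\equiv\qj\bmod2\cO$;
\item its norm $M=M_c$ is a prime in $(X/2,X]$, necessarily congruent to $1$
modulo $4$;
\item the least norm $f=f_c$ of a non-zero element of $\Lambda(c)$ belongs to
$\cF$.
\end{itemize}
Testing these conditions is fast. Both theorems will be deduced from the
following pair of unconditional results.

\begin{proposition}\label{p:locate}
There is a set $\cC=-\cC$ of good quaternions with the following properties.
\begin{enumerate}
\item We have $\#\cC\gg X^2L^{-2}$. Any given value of $f_c$ occurs for
$O(X^{3/2})$ elements $c\in\cC$.
\item The caps $B_{\ve/2}(\tilde c)$, for $c\in\cC$, are pairwise disjoint.
\item There is a fast procedure which, given $\xi\in S^3$, either reports
failure or returns a good $c$ with $\|\tilde c-\xi\|<\frac34\ve$. If
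$c\in\cC$ and $\xi\in B_{\ve/2}(\tilde c)$, then it returns $c$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:norm}
Let $c$ be good, with $M=M_c$ and $f=f_c$. Let $N\in[Y,p^2Y]$ be odd, with
$\leg{NM}{f}=1$. There is a fast procedure that computes a polynomial
$$
P_{c,N}(y)=n_0-4m_0y-4My^2\in\ZZ[y],
$$
depending only on $M$, $f$ and $N$, with the following properties.
\begin{enumerate}
\item We have $0\leq m_0<2M$, $n_0\asymp\ve^{-2}$ and $n_0\equiv1\bmod4$. The
polynomial is irreducible and has no fixed prime divisor.
\item For given $c$, any pair $(m_0,n_0)$ arises from $O(\ve^{-2})$ values of
$N$.
\item Given $y\in\ZZ$ for which $P_{c,N}(y)$ is a positive prime, there is a
fast procedure that finds $x\in\cO$ of norm $N$ with
$\|\tilde x-\tilde c\|\leq\frac14\ve$. If $N\equiv1\bmod4$, then
$x\equiv1\bmod2\cO$.
\end{enumerate}
\end{proposition}

These are proved in \S\ref{s:lattices} and \S\ref{s:norm}, respectively. In
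\S\ref{s:primes} we show that most polynomials of the above shape take a prime
value, and in \S\ref{s:final} we assemble the algorithms.

\section{Lattices and good quaternions}\label{s:lattices}

\subsection{Counting good quaternions}

We regard $\cO$ as a free right $\ZZ[\qi]$-module with basis $1,\qj$. Left
multiplication by $c=\alpha+\qj\beta$ is then $\ZZ[\qi]$-linear, with matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}
\end{equation}
of determinant $\|c\|^2$. Let $M\equiv1\bmod4$ be prime and let $z=z_M$. The
quotient $\cO/\cO z$ is a plane over the field $\ZZ[\qi]/(z)$ of order $M$,
and so it contains $M+1$ lines through the origin.

\begin{lemma}\label{l:lines}
If $c$ has norm $M$ then $\Lambda(c)/\cO z$ is a line. Every line arises from
exactly two elements $\pm c$ of norm $M$ with $c\equiv\qj\bmod2\cO$.
\end{lemma}

\begin{proof}
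If the matrix \eqref{eq:matrix} vanishes modulo $z$, then $\alpha$ and $\beta$
are divisible by both $z$ and $\bar z$, whence $c\in M\cO$. Thus, for $c$ of
norm $M$, the matrix has rank exactly $1$ modulo $z$. Its kernel is
$\Lambda(c)/\cO z$.

Suppose that $c,c'$ have norm $M$ and that $\Lambda(c)=\Lambda(c')$. Since
$\bar c\,\cO\subset\Lambda(c)$, the matrix of $c'\bar c$ vanishes modulo $z$.
Hence $c'\bar c\in M\cO$, and a comparison of norms gives $c'=uc$ for one of
the eight units $u$. Conversely $\Lambda(uc)=\Lambda(c)$. There are $8(M+1)$
elements of norm $M$, so every line arises from exactly one orbit $\{uc\}$.
Finally, $c$ has exactly one odd coordinate, since $M\equiv1\bmod4$. Therefore
exactly two members of the orbit are congruent to $\qj$, and they are
negatives of one another.
\end{proof}

\begin{lemma}\label{l:count}
There are $\gg X^2L^{-2}$ good quaternions, of which $O(X^{3/2})$ have any
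given value of $f_c$.
\end{lemma}

\begin{proof}
Fix a prime $M\equiv1\bmod4$ in $(X/2,X]$. By quadratic reciprocity, the last
two conditions in \eqref{eq:F} define a non-empty set of reduced classes
modulo $4p$. Hence the number of $g\in\cO$ with norm in $\cF$ is
$$
\sum_{f\in\cF}8(f+1)\gg X/L.
$$
Let $g$ be one of them, of norm $f$. Its two coordinates in $\ZZ[\qi]$ are
coprime, because the prime $f\equiv3\bmod4$ is not the norm of a Gaussian
integer. In particular $g\notin\cO z$. By Lemma \ref{l:lines}, we have
$g\in\Lambda(c)$ for exactly one pair $\pm c\equiv\qj\bmod2\cO$ of norm $M$.

If $g'\in\Lambda(c)$ is not in $g\ZZ[\qi]$, then $\det(g,g')$ is a non-zero
multiple of $z$. Thus $\|g\|^2\|g'\|^2\geq M$, which gives
$$
\|g'\|^2\geq M/f>\sqrt X>f .
$$
It follows that the shortest non-zero vectors of $\Lambda(c)$ are $\pm g$ and
$\pm g\qi$. So $c$ is good, and it arises from only four elements $g$. Summing
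over the $\gg X/L$ choices of $M$ proves the first claim. For the second, a
good $c$ is determined up to sign by $M$ and an element $g$ of norm $f_c$, and
there are $O(X\cdot\sqrt X)$ such pairs.
\end{proof}

\subsection{Locating good quaternions}

Put $\Delta=4\ve X$, so that $2\leq\Delta\leq\sqrt X$. Let $\cC$ be the set of
good $c$ that lie in no rank $2$ sublattice of $\ZZ^4$ with determinant at
most $\Delta$. Clearly $\cC=-\cC$.

\begin{proof}[Proof of Proposition \ref{p:locate}]
A rank $2$ sublattice with determinant at most $\Delta$ has a reduced basis
$b_1,b_2$ with $\|b_1\|\|b_2\|\ll\Delta$. Both basis vectors have length
$O(\sqrt X)$, and so the sublattice contains $O(X/(\|b_1\|\|b_2\|))$ vectors
of length at most $\sqrt X$. The number of good $c\notin\cC$ is therefore
$$
\ll\sum_{\substack{b_1,b_2\in\ZZ^4\setminus\{0\}\\ \|b_1\|\|b_2\|\ll\Delta}}
\frac{X}{\|b_1\|\|b_2\|}
\ll X\Delta^3\sum_{0<\|b_1\|\ll\Delta}\frac1{\|b_1\|^4}
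\ll\ve^3X^4L\ll\frac{X^2}{L^3},
$$
by \eqref{eq:XY}. Part (1) now follows from Lemma \ref{l:count}.

Given $\xi\in S^3$, let $b^\perp$ be the component of $b\in\RR^4$ orthogonal
to $\xi$. We put
$$
Q_\xi(b)=\|b\|^2+\ve^{-2}\|b^\perp\|^2.
$$
From $O(L)$ digits of $\xi$ we compute a rational quadratic form $Q$ with
$\frac12Q_\xi\leq Q\leq2Q_\xi$. We then find a non-zero $b\in\ZZ^4$ that
minimises $Q$. For each sign we test whether $\pm b$ is good, and we compute
$\|\pm\tilde b-\xi\|$ with error less than $\ve/8$. If $\pm b$ is good and the
computed value is at most $\frac58\ve$, we return it. Otherwise we report
failure. This procedure is fast, and any output is within $\frac34\ve$ of
$\xi$ in direction.

Now let $c\in\cC$ and $\xi\in B_{\ve/2}(\tilde c)$. Then
$\|c^\perp\|\leq\frac12\ve\sqrt X$, so that $Q_\xi(c)\leq\frac54X$. Hence
$Q_\xi(b)\leq5X$, and
$$
\|b\wedge c\|\leq\|b\|\|c^\perp\|+\|b^\perp\|\|c\|
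\leq\tfrac32\sqrt5\,\ve X<\Delta .
$$
By the definition of $\cC$, the vectors $b$ and $c$ are proportional. Both are
primitive, whence $b=\pm c$, and the procedure returns $c$. This proves (3).
The same argument shows that $\xi$ determines $c$, which proves (2).
\end{proof}

\section{The norm equation}\label{s:norm}

The next lemma is the identity behind \eqref{eq:intro}.

\begin{lemma}\label{l:identity}
Let $c\in\cO$ have prime norm $M\equiv1\bmod4$, and let $g\in\Lambda(c)$ have
norm $f$ coprime to $M$. Let $s\in\ZZ[\qi]$, and let $t,m\in\ZZ$ satisfy
\begin{equation}\label{eq:div}
\bar z\mid t+fm\qi .
\end{equation}
Put
$$
v=m\qi+\bar zs\qj,\qquad x=\frac{c\,(t+gv\bar g)}{M}.
$$
Then $x\in\cO$, the inner product of $x$ and $c$ is $t$, and
$$
M\|x\|^2=t^2+f^2\left(m^2+M|s|^2\right).
$$
\end{lemma}

\begin{proof}
The quaternion $v$ has real part $0$ and norm $m^2+M|s|^2$. Hence $gv\bar g$
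has real part $0$ and norm $f^2(m^2+M|s|^2)$. Since $\bar cx=t+gv\bar g$, the
last two claims follow on taking real parts and norms.

It is clear that $Mx\in\cO$. Write $cg=g_1z$ with $g_1\in\cO$, so that
$fc=g_1z\bar g$. Then
$$
fx=\frac{g_1z\,(t+fv)\,\bar g}{M}
=g_1\left(\frac{t+fm\qi}{\bar z}+fs\qj\right)\bar g,
$$
which lies in $\cO$ by \eqref{eq:div}. As $M$ and $f$ are coprime, we deduce
that $x\in\cO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Let $g$ be a shortest non-zero vector of $\Lambda(c)$ and put $R=\sqrt{NM}$.
Since $M>X/2$, it follows from \eqref{eq:XY} that
\begin{equation}\label{eq:R}
128X\ve^{-2}\leq R\ll X\ve^{-2}.
\end{equation}

We begin by choosing $t$. By hypothesis, $NM$ has two square roots modulo
$f^2$. We ask for
$$
t^2\equiv NM\bmod f^2,\qquad
t\equiv\begin{cases}
2\bmod4&\text{if $NM\equiv1\bmod8$,}\\
0\bmod4&\text{if $NM\equiv5\bmod8$,}\\
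1\bmod4&\text{if $NM\equiv3\bmod4$.}
\end{cases}
$$
These conditions define two classes modulo $4f^2$. This modulus is at most $X$
and is coprime to $M$. Hence there is such an integer with
$$
R-4X\leq t\leq R-2X,\qquad M\nmid t,
$$
and we take the largest. Put $D=(NM-t^2)/f^2$. We have
$2XR\leq NM-t^2\leq8XR$, so that \eqref{eq:F} and \eqref{eq:R} give
$D\asymp X\ve^{-2}$. Moreover $D\equiv5\bmod8$ if $t$ is even, and
$D\equiv2\bmod4$ if $t$ is odd. In particular $D$ is not a square.

Condition \eqref{eq:div} determines $m$ modulo $M$. Let $m_0\in[0,2M)$ be its
solution with $m_0\equiv t\bmod2$. Then $M\nmid m_0$, because $M\nmid t$.
Taking norms in \eqref{eq:div} shows that $M$ divides $t^2+f^2m_0^2$. Hence it
divides $f^2(D-m_0^2)=NM-t^2-f^2m_0^2$, and we may put
$$
n_0=\frac{D-m_0^2}{M},\qquad
P_{c,N}(y)=\frac{D-(m_0+2My)^2}{M}=n_0-4m_0y-4My^2 .
$$
All of these steps are fast.

We have $m_0^2\ll X^2=o(D)$, so that $n_0\asymp\ve^{-2}$. For either parity of
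$t$ we have $D-m_0^2\equiv1\bmod4$. Thus $n_0$, and every value of $P_{c,N}$,
is congruent to $1$ modulo $4$. An odd fixed prime divisor of a quadratic
polynomial divides all of its coefficients, which is impossible since
$(m_0,M)=1$. The discriminant is $16D$, which is not a square. This proves
(1).

Given $c$ and $m_0$, condition \eqref{eq:div} determines $t$ modulo $M$. By
\eqref{eq:R}, this leaves $O(\ve^{-2})$ choices for $t$. The integer $N$ is
then determined by $NM=t^2+f^2(m_0^2+Mn_0)$, which proves (2).

Finally, suppose that $P_{c,N}(y)$ is a positive prime. It is congruent to $1$
modulo $4$, so we can find $s\in\ZZ[\qi]$ with $|s|^2=P_{c,N}(y)$. We apply
Lemma \ref{l:identity} with $m=m_0+2My$. It gives $x\in\cO$ with
$M\|x\|^2=t^2+f^2D=NM$, and \eqref{eq:R} yields
$$
\|\tilde x-\tilde c\|^2=2\left(1-\frac tR\right)\leq\frac{8X}{R}
\leq\frac{\ve^2}{16}.
$$
If $N\equiv1\bmod4$, then $t$ and $m$ are even. In the commutative ring
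$\cO/2\cO$ we then have
$$
x\equiv Mx\equiv cfv\equiv\qj\,\bar zs\,\qj\equiv\bar zs .
$$
The Gaussian integer $\bar zs$ has odd norm, so it is congruent to $1$ or
$\qi$ modulo $2$. On replacing $s$ by $\qi s$ if necessary, we obtain
$x\equiv1\bmod2\cO$. This proves (3).
\end{proof}

\section{Prime values on average}\label{s:primes}

This section is needed only for Theorem \ref{t:most}. We use a second moment
argument, in the spirit of Skorobogatov and Sofos \cite{SS}. Let
$\theta(n)=\log n$ if $n$ is a positive prime, and let $\theta(n)=0$
otherwise. We shall need the Siegel--Walfisz theorem in short intervals, which
is contained in \cite{PPS}. It states that
\begin{equation}\label{eq:SW}
\sum_{\substack{U<n\leq U+H\\ n\equiv a\bmod q}}\theta(n)
=(1+o(1))\frac{H}{\phi(q)}
\end{equation}
as $U\to\infty$, uniformly for $U^{2/3}\leq H\leq U$, $(a,q)=1$ and
$q\leq(\log U)^B$, where $B$ is fixed.

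\begin{lemma}\label{l:primes}
Fix $\kappa\geq2$ and put $Z=\ve^{-2}$. Let $M\in(X/2,X]$ be prime. Consider
the pairs of integers $(m,n)$ with
$$
0\leq m<2M,\qquad Z/\kappa\leq n\leq\kappa Z,\qquad n\equiv1\bmod4 .
$$
For all but $o(XZ)$ of them, uniformly in $M$, the polynomial
$P(y)=n-4my-4My^2$ takes a prime value at some integer $1\leq y\leq L^3$.
\end{lemma}

\begin{proof}
Fix $w\geq3$ and let $W$ be the product of the odd primes up to $w$. We split
the pairs $(m,n)$ into classes modulo $W$, and write $\EE$ for the average
over one such class. Modulo each prime factor of $W$, the polynomial $P$ has
at most two roots. So there exists $y_0\in[0,W)$, depending only on the class,
for which $P(y_0)$ is coprime to $4W$. We put
$$
y_r=y_0+Wr,\qquad V_r=\theta(P(y_r)),\qquad V=\sum_{r=1}^{I}V_r,
$$
where $I=L^2$. Then $1\leq y_r\leq L^3$, once $\ve$ is small enough.

Each $P(y_r)$ lies in a fixed reduced class modulo $4W$. Since
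$M\asymp Z^{3/4}L^{-2}$, it differs from $n$ by $O(Z^{4/5})$. Summing over $n$
first, we deduce from the prime number theorem in progressions that
$$
\EE V_r=(1+o(1))\rho,\qquad\text{where }\rho=\frac{4W}{\phi(4W)}.
$$

For $r\neq r'$ we use $n'=P(y_r)$ as a variable in place of $n$. On enlarging
its range by $O(Z^{4/5})$, we may take that range to be independent of $m$. We
have
$$
P(y_{r'})=n'-4W(r'-r)\left(m+M(y_r+y_{r'})\right).
$$
Fix a prime $n'$ and let $m$ run through its class. Then $P(y_{r'})$ runs
through $2M/W+O(1)$ consecutive terms of a progression with modulus
$q=4W^2|r-r'|$. The progression is reduced, because its terms are congruent to
the large prime $n'$ modulo every prime factor of $q$. The terms have order
$Z$, and they span an interval whose length lies between $M$ and $ML^3$. Hence
\eqref{eq:SW} applies. On summing over $n'$ we obtain
$$
\EE(V_rV_{r'})\leq(1+o(1))\frac{\rho q}{\phi(q)}
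=(1+o(1))\rho^2\sum_{\substack{e\mid r-r'\\ (e,2W)=1}}^{\flat}\frac1{\phi(e)},
$$
where $\flat$ restricts the sum to square-free $e$.

At most $I^2/e$ pairs $r\neq r'$ satisfy $e\mid r-r'$. Moreover, every $e>1$
in the sum exceeds $w$, and $\sum_{e>w}1/(e\phi(e))\ll1/w$. The terms with
$r=r'$ contribute $O(\rho IL)=o(I^2)$ to $\EE V^2$. Therefore
$$
\EE V^2\leq\left(1+O(1/w)+o(1)\right)(\EE V)^2,
$$
with an absolute implied constant. By Cauchy's inequality, $V$ vanishes on a
proportion at most $O(1/w)+o(1)$ of the class. Since $w$ is arbitrary, the
lemma follows.
\end{proof}

For odd $N\in[Y,p^2Y]$, let $\cC(N)$ be the set of $c\in\cC$ for which
$\leg{NM_c}{f_c}=1$ and $P_{c,N}(y)$ is prime for some $1\leq y\leq L^3$. Note
that $\cC(N)=-\cC(N)$.

\begin{lemma}\label{l:mostN}
We have $\#\cC(N)\geq\frac14\#\cC$ for all but $o(Y)$ odd integers
$N\in[Y,p^2Y]$.
\end{lemma}

\begin{proof}
If $f_c\neq f_{c'}$, then $\leg{\cdot}{f_cf_{c'}}$ is a non-principal
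character of modulus at most $X$. Hence Proposition \ref{p:locate}(1) gives
$$
\sum_{N\leq p^2Y}\left|\sum_{c\in\cC}\leg{NM_c}{f_c}\right|^2
\ll X(\#\cC)^2+YX^{3/2}\#\cC=o\left(Y(\#\cC)^2\right).
$$
Each $N\leq p^2Y\leq X^4$ has $O(1)$ prime factors in $\cF$, so the symbol
vanishes for only $O(X^{3/2})=o(\#\cC)$ elements $c$. Thus, for all but $o(Y)$
integers $N$, it is equal to $1$ for at least a third of $\cC$.

Next fix $c\in\cC$. By Lemma \ref{l:primes} and parts (1) and (2) of
Proposition \ref{p:norm}, the number of odd $N\in[Y,p^2Y]$ for which the
symbol is $1$ but $c\notin\cC(N)$ is
$$
o(X\ve^{-2})\cdot O(\ve^{-2})=o(Y),
$$
uniformly in $c$. On summing over $c$, we see that only $o(Y)$ integers $N$
lose more than a twelfth of $\cC$ in this way. The lemma follows, since
$\frac13-\frac1{12}=\frac14$.
\end{proof}

\section{Assembling the algorithms}\label{s:final}

For $\cC'\subset\cC$ and $\sigma\in\{\frac14,\frac12\}$, put
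$$
G_\sigma(\cC')=\bigcup_{c\in\cC'}B_{\sigma\ve}(\tilde c).
$$
By \eqref{eq:XY} and parts (1) and (2) of Proposition \ref{p:locate}, we have
\begin{equation}\label{eq:measure}
\mu(G_\sigma(\cC'))\gg\ve^3X^2L^{-2}\gg L^{-6}
\qquad\text{whenever $\#\cC'\geq\tfrac14\#\cC$}.
\end{equation}

\subsection{Most radii}

We now prove Theorem \ref{t:most}. Let $C>7$ be a large constant. Let $N$ be
odd, and let $N^*$ be the power of $2$ with $N^*<N\leq2N^*$. The algorithm is
as follows.

\begin{enumerate}
\item By trial division, find the least prime $\ell\mid N$ such that
\begin{equation}\label{eq:ell}
\ell\equiv1\bmod4,\qquad(\log N^*)^7<\ell\leq(\log N^*)^C .
\end{equation}
If there is none, report failure.
\item Put $N_0=N/\ell$. Choose the integer $1/\ve$, in terms of $N^*/\ell$
alone, so that $Y\leq N^*/\ell\leq2Y$. Then $N_0\in[Y,4Y]$.
\item For each $\gamma\in S_\ell$, apply Proposition \ref{p:locate}(3) to
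$\xi\tilde\gamma$. If it returns $c$ with $\leg{N_0M_c}{f_c}=1$, test
$P_{c,N_0}(y)$ for primality for $1\leq y\leq L^3$.
\item If a prime is found, let $x_0$ be the quaternion of norm $N_0$ given by
Proposition \ref{p:norm}(3), and return $x=x_0\bar\gamma$. Otherwise report
failure.
\end{enumerate}

The choice in the second step can be made by bisection, since the ratio of
consecutive values of $Y$ tends to $1$. The expected running time is therefore
polynomial in $\log N$. Any output has norm $N$ and satisfies
$$
\|\tilde x-\xi\|=\|\tilde x_0-\xi\tilde\gamma\|<\ve
\leq N_0^{-\frac2{11}}\leq N^{-\frac2{11}}(\log N)^C .
$$

It remains to show that failure is rare. By Brun's sieve, the number of
$N\in(N^*,2N^*]$ with no prime factor satisfying \eqref{eq:ell} is
$$
\ll N^*\prod_{\ell}\left(1-\frac1\ell\right)\ll C^{-1/2}N^*
$$
for large $N^*$, with an absolute implied constant. For each $\ell$, the
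conclusion of Lemma \ref{l:mostN} fails for $o(N^*/\ell)$ values of $N_0$,
uniformly in $\ell$. The sum of $1/\ell$ over \eqref{eq:ell} is $O(\log C)$,
so this excludes only $o(N^*)$ further integers $N$. When $C$ is large enough,
the excluded integers have upper density at most $\eta$.

For any other odd $N$, put $G=G_{1/2}(\cC(N_0))$. The algorithm succeeds as
soon as $\xi\tilde\gamma\in G$ for some $\gamma\in S_\ell$. By \eqref{eq:cheb}
with $h=1$, together with \eqref{eq:measure} and \eqref{eq:ell}, the set of
$\xi$ for which there is no such $\gamma$ has measure
$O(L^6/\ell)=O(1/\log N)$. This completes the proof. \qed

\subsection{Golden gates}

We turn to Theorem \ref{t:gates}. Let $h$ be a positive integer with $h\ll L$,
to be specified below. We repeat the following trial until it succeeds.

\begin{enumerate}
\item Choose $\gamma\in W_{p,h}$ uniformly at random, and apply Proposition
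\ref{p:locate}(3) to $\xi\tilde\gamma$. The trial fails unless this returns a
good $c$.
\item The interval $[Y,p^2Y]$ contains two consecutive powers of $p$. Since
$\leg{p}{f_c}=-1$, one of them, say $N=p^k$, satisfies $\leg{NM_c}{f_c}=1$.
Compute $P_{c,N}$.
\item Put $J=\lfloor\ve^{-1/4}\rfloor$ and choose $y\in\{1,\dots,J\}$
uniformly at random. The trial fails unless $P_{c,N}(y)$ is prime.
\item Compute $x$ by Proposition \ref{p:norm}(3). Since $N\equiv1\bmod4$, we
may write $x=\pm p^aw$ as in \eqref{eq:word}. Return the word $w\bar\gamma$.
\end{enumerate}

Each trial is fast. We have $\|\tilde x-\xi\tilde\gamma\|<\ve$, so the output
$\ve$-approximates $\xi$. Its length is at most
\begin{equation}\label{eq:length}
k+h\leq\log_p(p^2Y)+h\leq\tfrac{11}2\log_p(1/\ve)+h .
\end{equation}

Consider the third step. For $1\leq y\leq J$ we have
$$
4m_0y+4M_cy^2\ll XJ^2\ll\ve^{-2}L^{-2}.
$$
Hence $P_{c,N}(y)\asymp\ve^{-2}\asymp J^8$ throughout this range. In view of
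Proposition \ref{p:norm}(1), Conjecture \ref{c:HL} applies. It shows that this
step succeeds with probability $\gg L^{-3}$, whichever good $c$ was found.

For the first step, put $G=G_{1/2}(\cC)$ and $G'=G_{1/4}(\cC)$. This step
succeeds with probability at least $T_{p,h}1_G(\xi)$. Let
$$
E=\left\{\xi\in S^3:T_{p,h}1_G(\xi)<\tfrac12\mu(G')\right\}.
$$
If $\xi\notin E$, it follows from \eqref{eq:measure} that the expected number
of trials is $O(L^9)$. So it only remains to bound $E$.

Suppose that $\xi\in E$ and $\xi'\in B_{\ve/4}(\xi)$. If
$\xi'\tilde\gamma\in G'$ then $\xi\tilde\gamma\in G$, and therefore
$T_{p,h}1_{G'}(\xi')<\frac12\mu(G')$. By \eqref{eq:cheb} and
\eqref{eq:measure}, the $\ve/4$-neighbourhood of $E$ has measure
\begin{equation}\label{eq:E}
\ll(h+1)^2p^{-h}L^6\ll p^{-h}L^8 .
\end{equation}

For part (1), let $h$ be least with $p^h\geq L^{A+9}$. Then \eqref{eq:E} shows
that $\mu(E)\leq L^{-A}$ for small $\ve$, and \eqref{eq:length} gives the
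stated length.

For part (2), let $h$ be least with $p^h\geq\ve^{-3}L^9$. Then \eqref{eq:E} is
$O(\ve^3/L)$, which is less than the measure of a single cap of radius
$\ve/4$. Hence $E$ is empty. The stated length again follows from
\eqref{eq:length}, and the proof of Theorem \ref{t:gates} is complete. \qed

\end{document}
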